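\documentclass[leqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Kmod}{K_0^{\mathrm{mod}}}
\newcommand{\Kbl}{K_0^{\mathrm{bl}}}
\newcommand{\SB}{\mathrm{SB}}

\title[Purely inseparable points in the Grothendieck ring]{Purely inseparable points and wild quotients in the Grothendieck ring of varieties}
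\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent 0em

\begin{abstract}
We prove that universal homeomorphisms preserve classes in the Grothendieck ring of varieties either over all separated Noetherian schemes of characteristic $p$, or over no imperfect field of characteristic $p$. In the second case the finite purely inseparable extensions of a field have linearly independent classes. The same alternative decides whether the quotient map for wild actions has values in the usual Grothendieck ring. As a further application of the class of a purely inseparable point, we show that Bittner's presentation and the theorem of Larsen and Lunts are false over every imperfect field. None of these results assumes resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck ring $K_0(\Var_S)$ of varieties over a scheme $S$ is the universal target of the invariants of $S$-varieties which respect cutting, pasting and products. In positive characteristic one often has to replace it by the modified Grothendieck ring $\Kmod(\Var_S)=K_0(\Var_S)/\mathcal{I}_S$. Here $\mathcal{I}_S$ is the ideal generated by the differences $[X]-[Y]$ for universal homeomorphisms $X\to Y$. For instance, Hartmann showed for abelian groups $G$, given enough roots of unity, that $X\mapsto X/G$ is well defined on the $G$-equivariant Grothendieck ring, see \cite[Theorem 8.1]{Har}. For wild actions her map takes its values only in the modified ring.

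Nicaise and Sebag asked whether $\mathcal{I}_k=0$ for a field $k$, see \cite[Question 1.2]{NS}. The question is hard because point counting and \'etale cohomology vanish on $\mathcal{I}_k$. Annala, Satriano and Sundbo recently gave a negative answer for fields of positive characteristic over which every reduced variety has a smooth projective modification, see \cite{ASS}. This hypothesis is open for perfect fields, and it is false for imperfect ones.

\medskip

In this paper we show that over imperfect fields the answer depends only on the characteristic, and that it is extreme in either case.

\begin{thm*}[Theorem \ref{main}]
For every prime $p$ exactly one of the following holds.
\begin{enumerate}
\item[(A)] $K_0(\Var_S)=\Kmod(\Var_S)$ for every separated Noetherian $\F_p$-scheme $S$.
\item[(B)] For every field $k$ of characteristic $p$, the classes of the finite purely inseparable extensions of $k$ are linearly independent over $\Z$ in $K_0(\Var_k)$. Moreover, $\mathcal{I}_S\otimes\mathbb{Q}\neq 0$ for every separated Noetherian $\F_p$-scheme $S$ having an imperfect residue field.
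\end{enumerate}
\end{thm*}

Hence a single linear relation between purely inseparable points over a single field forces all universal homeomorphisms to preserve classes, also over perfect fields. In the other direction, a single pair of universally homeomorphic varieties with different classes yields infinitely many idempotents in $K_0(\Var_k)$ for every imperfect $k$ of the same characteristic. We also show that the quotient map for $\Z/p\Z$ has values in $K_0(\Var_S)$ if and only if $\mathcal{I}_S=0$, see Proposition \ref{quotient}.

We do not succeed in excluding (A), so without resolution of singularities the question of Nicaise and Sebag remains open. One expects (B). By \cite{ASS}, case (A) would imply that resolution fails over every perfect field of characteristic $p$.

To prove the theorem we study, for $a\in k$, the class $e_a$ of $\Spec k[x]/(x^p-a)$, which is an idempotent. The main step is the following descent statement.

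\begin{prop*}[Proposition \ref{descent}]
Let $k$ be a field of characteristic $p$ and let $a\in k\setminus k^p$. If $1-e_a$ is a torsion element of $K_0(\Var_k)$, then $e_t=1$ in $K_0(\Var_{\F_p(t)})$.
\end{prop*}

Base change of Grothendieck rings is far from injective, so this is not formal. We apply Weil restrictions and configuration spaces to a piecewise isomorphism which realizes the given relation.

\medskip

The idempotents $e_a$ have a further application, which holds in both cases. In characteristic zero, the structure theory of $K_0(\Var_k)$ rests on two results. Bittner showed that this ring is generated by the smooth projective varieties, subject only to the blowup relations, see \cite[Theorem 3.1]{Bit}. Larsen and Lunts showed that modulo $\LL=[\A^1_k]$ it is free on the stable birational classes of these varieties, see \cite{LL}.

\begin{thm*}[Theorem \ref{bittner}]
Both statements are false over every imperfect field.
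\end{thm*}

The obvious reason would be that a purely inseparable point is not a combination of smooth projective varieties. But this is not known, and in case (A) it is wrong. We show instead that any such expression for $e_a$ produces a relation which neither statement allows. To do so we use a wild quotient of the product of a complete intersection and a projective space, and we detect the relation in the Brauer group.

\section{Preliminaries}

Fix a prime $p$. All fields have characteristic $p$, and $S$ is a separated Noetherian $\F_p$-scheme. An \emph{$S$-variety} is a separated $S$-scheme of finite type. For a field extension $L/k$ we write $x\mapsto x_L$ for the base change $K_0(\Var_k)\to K_0(\Var_L)$. If $L/k$ is finite, viewing an $L$-variety as a $k$-variety gives an additive map $\tr_{L/k}$ in the other direction, and
\begin{equation}\label{projection}
x\cdot \tr_{L/k}(y)=\tr_{L/k}(x_L\cdot y).
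\end{equation}

We use spreading out in the following form, see \cite[Proposition 2.9]{Nic}. If a field $k$ is the filtered union of Noetherian subrings $A_i$, then
\begin{equation}\label{limit}
\varinjlim K_0(\Var_{A_i})\cong K_0(\Var_k).
\end{equation}

\begin{lem}\label{fibers}
An element of $K_0(\Var_S)$ is zero if its base change to every residue field of $S$ is zero.
\end{lem}

\begin{proof}
By the scissors relation we may assume that $S$ is integral. By (\ref{limit}) the element vanishes over a dense open subscheme. Conclude by Noetherian induction.
\end{proof}

\begin{defn}
A morphism $T\to X$ of $k$-varieties is a \emph{pointwise bijection} if $T(F)\to X(F)$ is bijective for every field extension $F/k$.
\end{defn}

\begin{lem}\label{stable}
Let $X$ and $Y$ be $k$-varieties.
\begin{enumerate}
\item If $T\to X$ is a pointwise bijection, then $[T]=[X]\in K_0(\Var_k)$.
\item If $[X]=[Y]\in K_0(\Var_k)$, then there are affine $k$-varieties $Z$ and $T$ with pointwise bijections $T\to X\sqcup Z$ and $T\to Y\sqcup Z$.
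\end{enumerate}
\end{lem}

\begin{proof}
In (1), the reduced fiber over any $x\in X$ is $\Spec\kappa(x)$. So $[T]=1$ in $K_0(\Var_X)$ by Lemma \ref{fibers}, and the claim follows.

For (2), write $X\sim Y$ if some variety has pointwise bijections to both $X$ and $Y$. Taking fiber products shows that this is an equivalence relation. The equivalence classes form a commutative monoid under disjoint union, and the scissors relation holds in it. Hence $K_0(\Var_k)$ maps to the group completion of this monoid, and we get $X\sqcup Z\sim Y\sqcup Z$ for some $Z$. Every variety receives a pointwise bijection from an affine one, namely from the disjoint union of the pieces of a finite partition into affine subschemes. So we can choose first $Z$ and then $T$ to be affine.
\end{proof}

\section{The class of a purely inseparable point}

For $a\in k$ set
\[
P_a:=\Spec k[x]/(x^p-a)\quad\text{and}\quad e_a:=[P_a]\in K_0(\Var_k).
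\]
The set $P_a(F)$ has one element if $a\in F^p$, and is empty otherwise. The formation of $e_a$ commutes with base change.

\begin{lem}\label{idempotent}
Let $W$ be a $k$-variety such that $a$ is a $p$-th power in every residue field of $W$. Then $(1-e_a)[W]=0$. In particular $e_a^2=e_a$, and $e_a=1$ if $a\in k^p$.
\end{lem}

\begin{proof}
The projection $P_a\times_k W\to W$ is a pointwise bijection.
\end{proof}

Similarly, for finite purely inseparable extensions $L$ and $M$ of $k$ we have
\[
[\Spec L]\cdot[\Spec M]=[\Spec LM],
\]
because $(L\otimes_kM)_{\mathrm{red}}=LM$. So all these classes are idempotents.

\begin{lem}\label{universal}
If $e_t=1$ in $K_0(\Var_{\F_p(t)})$, then $\mathcal{I}_S=0$ for all $S$.
\end{lem}

\begin{proof}
Let $k$ be a field and $a\in k\setminus k^p$. Then $a$ is transcendental over $\F_p$, and base change along $t\mapsto a$ gives $[\Spec k(a^{1/p})]=1$ in $K_0(\Var_k)$. Every finite purely inseparable extension $L/k$ is a tower of extensions of this form. Applying the maps $\tr$ along the tower, we get $[\Spec L]=1$.

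Now let $X\to Y$ be a universal homeomorphism of $S$-varieties. Its reduced fiber over $y\in Y$ is the spectrum of a finite purely inseparable extension of $\kappa(y)$. By Lemma \ref{fibers} we have $[X]=1$ in $K_0(\Var_Y)$, and hence $[X]=[Y]$ in $K_0(\Var_S)$.
\end{proof}

\section{Weil restrictions and configuration spaces}

In this section we descend the equation $e_a=1$ to $\F_p(t)$. The first lemma rests on the principle that a multiplicative transfer is additive up to additive transfers from proper extensions. This principle is familiar from equivariant algebra, see \cite{Tam}, and \cite{Kar} for Weil restrictions.

\begin{lem}\label{weil}
Let $L/k$ be a finite separable extension and let $a\in k$. If $e_a=1$ in $K_0(\Var_L)$, then $e_a=1$ in $K_0(\Var_k)$.
\end{lem}

\begin{proof}
Enlarging $L$, we may assume that $L/k$ is Galois with group $\Gamma$. We use induction on $|\Gamma|$, the case $|\Gamma|=1$ being clear. By the induction assumption, $e_a=1$ over every intermediate field $M\neq k$. Hence (\ref{projection}) gives
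\begin{equation}\label{kill}
(1-e_a)[W]=0\in K_0(\Var_k)
\end{equation}
for every variety $W$ over such a field $M$.

For an affine $L$-variety $X$ let $\R(X)$ be its Weil restriction to $k$, see \cite[7.6]{BLR}. It is an affine $k$-variety with $\R(X)(F)=X(F\otimes_kL)$. As $L/k$ is separable, $F\otimes_kL$ is a finite product of separable field extensions of $F$. In particular $\R$ preserves pointwise bijections.

Consider the finite \'etale $k$-scheme $D:=\R(\Spec L\sqcup\Spec L)$. Its geometric points are the subsets of $\Gamma$, with the Galois action given by translation. Only $\emptyset$ and $\Gamma$ are fixed. Thus $D$ has two rational points, and the residue field of any other point is isomorphic to an intermediate field $M\neq k$. For affine $L$-varieties $X$ and $Z$ we have a natural map $\R(X\sqcup Z)\to D$, whose fibers over the two rational points are $\R(X)$ and $\R(Z)$. Applying (\ref{kill}) to the other fibers, we get
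\begin{equation}\label{additive}
(1-e_a)[\R(X\sqcup Z)]=(1-e_a)\big([\R(X)]+[\R(Z)]\big).
\end{equation}

Set $P:=P_a\times_kL$. By assumption and Lemma \ref{stable}, there are affine $L$-varieties $Z$ and $T$ with pointwise bijections from $T$ to $\Spec L\sqcup Z$ and to $P\sqcup Z$. Hence
\[
[\R(\Spec L\sqcup Z)]=[\R(T)]=[\R(P\sqcup Z)].
\]
As $\R(\Spec L)=\Spec k$, Equation (\ref{additive}) now gives
\[
1-e_a=(1-e_a)[\R(P)].
\]
If $\R(P)$ has a point over a field $F$, then $a$ is a $p$-th power in a finite separable extension of $F$, and hence in $F$. So the right hand side is zero by Lemma \ref{idempotent}.
\end{proof}

The next lemma uses the generating series of configuration spaces, which is the series $(1+z)^{[X]}$ in the power structure of \cite{GLM}.

\begin{lem}\label{torsion}
If $n(1-e_a)=0$ in $K_0(\Var_k)$ for some $n\geq 1$, then $e_a=1$.
\end{lem}

\begin{proof}
For an affine $k$-variety $X$, remove all diagonals from $X^m$, and let $C_m(X)$ be the quotient by the free action of the symmetric group. The quotient map is an \'etale torsor. Hence the $F$-points of $C_m(X)$ are the Galois stable subsets of $X(F^{\mathrm{sep}})$ with $m$ elements. It follows that a pointwise bijection $T\to X$ of affine varieties induces pointwise bijections $C_m(T)\to C_m(X)$. Set
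\[
C(X):=\sum_{m\geq 0}[C_m(X)]z^m\in 1+zK_0(\Var_k)[\![z]\!].
\]
This series is invertible, and $C(X\sqcup Z)=C(X)C(Z)$. So by Lemma \ref{stable} it depends only on $[X]$. We have $C(\Spec k)=1+z$ and $C(P_a)=1+e_az$. Therefore $n=ne_a$ implies
\[
(1+z)^n=(1+e_az)^n.
\]
Comparing the coefficients of $z^n$ gives $1=e_a^n=e_a$.
\end{proof}

\begin{prop}\label{descent}
Let $a\in k\setminus k^p$. If $1-e_a$ is a torsion element of $K_0(\Var_k)$, then $e_t=1$ in $K_0(\Var_{\F_p(t)})$.
\end{prop}

\begin{proof}
By Lemma \ref{torsion} we have $e_a=1$ over $k$. Set $k_0:=\F_p(a)\cong\F_p(t)$. As $a\notin k^p$, the field $k_0^{1/p}=k_0(a^{1/p})$ is linearly disjoint from $k$ over $k_0$. So $k/k_0$ is separable by MacLane's criterion, see \cite[\S 26]{Mat}.

By (\ref{limit}), the equation $e_a=1$ holds already over a finitely generated $k_0$-subalgebra $A\subset k$. This algebra is geometrically reduced, so $\Spec A$ has a dense open subscheme which is smooth over $k_0$. Hence it has a point over a finite separable extension $L$ of $k_0$. Base change to this point gives $e_a=1$ over $L$. Now apply Lemma \ref{weil}.
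\end{proof}

\section{The modified Grothendieck ring of varieties}

To treat several purely inseparable points at once, we need a field over which they agree without becoming rational.

\begin{lem}\label{embedding}
Let $a_1,\dots,a_r\in k\setminus k^p$, and set $F:=\bar{k}(\!(t)\!)$. Then there is an embedding $\iota:k\to F$ such that base change along $\iota$ sends every $e_{a_i}$ to $e_t$.
\end{lem}

\begin{proof}
We may assume that $r\geq 1$, so that $k$ is infinite. The differentials $da_i\in\Omega^1_{k/\F_p}$ are nonzero. Hence there is a derivation $\partial$ of $k$ with $\partial a_i\neq0$ for all $i$. As $k$ is formally smooth over the perfect field $\F_p$, see \cite[Theorem 26.9]{Mat}, the ring morphism
\[
k\to k[t]/(t^2),\quad c\mapsto c+t\,\partial c,
\]
lifts to $\iota:k\to k[\![t]\!]\subset F$. The coefficient of $t$ in $\iota(a_i)$ is nonzero, so $\iota(a_i)\notin F^p$. As $[F^{1/p}:F]=p$, we get $F(\iota(a_i)^{1/p})=F^{1/p}=F(t^{1/p})$.
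\end{proof}

\begin{thm}\label{main}
Exactly one of the following holds.
\begin{enumerate}
\item[(A)] $K_0(\Var_S)=\Kmod(\Var_S)$ for every separated Noetherian $\F_p$-scheme $S$.
\item[(B)] For every field $k$ of characteristic $p$, the classes of the finite purely inseparable extensions of $k$ are linearly independent over $\Z$ in $K_0(\Var_k)$. Moreover, $\mathcal{I}_S\otimes\mathbb{Q}\neq 0$ for every separated Noetherian $\F_p$-scheme $S$ having an imperfect residue field.
\end{enumerate}
Case \textup{(A)} holds if and only if $e_t=1$ in $K_0(\Var_{\F_p(t)})$.
\end{thm}

\begin{proof}
The two cases exclude each other. If $e_t=1$ over $\F_p(t)$, then (A) holds by Lemma \ref{universal}. Assume from now on that $e_t\neq 1$. By Proposition \ref{descent},
\begin{equation}\label{infinite}
1-e_a\text{ has infinite order for every field $k$ and every $a\in k\setminus k^p$.}
\end{equation}

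Suppose that $\sum_{i=0}^rn_i[\Spec L_i]=0$, with nonzero integers $n_i$ and distinct finite purely inseparable extensions $L_i\subset\bar{k}$ of $k$. Number them such that $L_0$ is minimal for inclusion. Base change to $L_0$ gives
\[
n_0+\sum_{i=1}^rn_i[\Spec L_0L_i]=0\in K_0(\Var_{L_0}).
\]
For $i\geq 1$ we have $L_0L_i\neq L_0$, so $L_0L_i$ contains the $p$-th root of some $a_i\in L_0\setminus L_0^p$. Multiplying with $\prod_{i=1}^r(1-e_{a_i})$ and using Lemma \ref{idempotent}, we get
\[
n_0\prod_{i=1}^r(1-e_{a_i})=0.
\]
By Lemma \ref{embedding} it follows that $n_0(1-e_t)=0$ over $\bar{L}_0(\!(t)\!)$. This contradicts (\ref{infinite}).

Finally, let $s\in S$ be a point with imperfect residue field. Let $T=\Spec A$ be a nonempty affine open subscheme of the reduced closure of $s$. There is an $a\in A$ which is not a $p$-th power in $\kappa(s)$. Then
\[
[T]-[\Spec A[x]/(x^p-a)]\in\mathcal{I}_S.
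\]
The base change of this element to $\kappa(s)$ is $1-e_a$, so it has infinite order by (\ref{infinite}).
\end{proof}

Following \cite{ASS}, we say that \emph{weak resolution} holds over $k$ if every reduced $k$-variety receives a projective birational morphism from a smooth $k$-variety. This forces $k$ to be perfect.

\begin{cor}\label{resolution}
If weak resolution holds over one field of characteristic $p$, then \textup{(B)} holds. In particular $K_0(\Var_k)$ then has infinitely many idempotents for every imperfect field $k$ of characteristic $p$.
\end{cor}

\begin{proof}
By the third main theorem of \cite{ASS}, over a field of positive characteristic with weak resolution there are universally homeomorphic smooth projective surfaces with different classes. This excludes (A). An imperfect field has infinitely many finite purely inseparable extensions, and their classes are idempotents.
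\end{proof}

\section{The quotient map for wild actions}

Let $G=\Z/p\Z$ act trivially on $S$. Let $K_0^G(\Var_S)$ be the equivariant Grothendieck ring of \cite[Definition 4.1]{Har}. It is generated by the $S$-varieties with a $G$-action whose orbits lie in affine open subschemes. The relations are the scissors relation for invariant closed subschemes and a relation for equivariant affine bundles. By \cite[Theorem 8.1]{Har}, $[X]\mapsto[X/G]$ defines a group homomorphism $K_0^G(\Var_S)\to\Kmod(\Var_S)$.

\begin{prop}\label{quotient}
There is a group homomorphism $K_0^G(\Var_S)\to K_0(\Var_S)$ sending every $[X]$ to $[X/G]$ if and only if $\mathcal{I}_S=0$.
\end{prop}

\begin{proof}
If $\mathcal{I}_S=0$, this is the theorem just quoted. Conversely, assume that the homomorphism exists. Let $T=\Spec A$ be an affine $S$-variety, let $a\in A$, and set $T_a:=\Spec A[x]/(x^p-a)$. As in \cite[Example 5.7]{Har}, let $G$ act on $X=\Spec A[x,y]$ by $(x,y)\mapsto(x+y,y)$. Then
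\[
X/G=\Spec A[u,y]\quad\text{with}\quad u=x^p-xy^{p-1}.
\]
Let $Z\subset X/G$ be given by $y=0$ and $u=a$, and let $Y\subset X$ be its inverse image. Then $Z\cong T$ and $Y\cong T_a$, and $G$ acts trivially on $Y$. Moreover $(X\setminus Y)/G=(X/G)\setminus Z$. The scissors relations for $Y\subset X$ and for $Z\subset X/G$ therefore give
\begin{equation}\label{root}
[T_a]=[Y/G]=[Z]=[T]\in K_0(\Var_S).
\end{equation}

Now let $V\to W$ be a universal homeomorphism of $S$-varieties. To show that $[V]=[W]$, we may assume that $V$ and $W$ are integral. By Noetherian induction we may also replace $W$ by a dense open subscheme. The function field of $V$ arises from that of $W$ by successively adjoining finitely many $p$-th roots. So after shrinking $W$, the map $V\to W$ is a composition of maps of the form $T_a\to T$. The claim follows from (\ref{root}).
\end{proof}

Together with Theorem \ref{main} this gives the following.

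\begin{cor}
In case \textup{(A)}, the quotient map for $\Z/p\Z$ is well defined with values in $K_0(\Var_S)$ for all $S$. In case \textup{(B)}, this fails whenever $S$ is the spectrum of an imperfect field, or a variety of positive dimension over a field. \qed
\end{cor}

\section{The theorems of Bittner and of Larsen and Lunts}

Throughout this section $k$ is an imperfect field, $K$ is a separable closure of $k$, and $a\in k\setminus k^p$. Note that $a\notin K^p$.

Let $\Kbl(\Var_k)$ be the abelian group generated by the isomorphism classes of smooth projective $k$-varieties, with the relations $[\emptyset]=0$ and
\[
[\mathrm{Bl}_ZV]-[E]=[V]-[Z].
\]
Here $Z\subset V$ is a smooth closed subvariety and $E$ is the exceptional divisor. Let $\Z[\SB_k]$ be the free abelian group on the stable birational classes of connected smooth projective $k$-varieties. Both groups are rings under the fiber product. There are natural ring morphisms
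\[
\beta:\Kbl(\Var_k)\to K_0(\Var_k)\quad\text{and}\quad\sigma:\Kbl(\Var_k)\to\Z[\SB_k],
\]
where $\sigma$ sends a variety to the sum of the classes of its components. In characteristic zero, Bittner's theorem says that $\beta$ is an isomorphism. The theorem of Larsen and Lunts says that $\beta(x)\mapsto\sigma(x)$ defines an isomorphism $K_0(\Var_k)/(\LL)\cong\Z[\SB_k]$.

\subsubsection*{A stable birational invariant}

Brauer classes were used to distinguish classes of varieties by Koll\'ar in \cite{Kol}. We use cyclic classes which are split by $k(a^{1/p})$.

Let $V$ be a connected smooth projective $K$-variety. For $\chi\in H^1(V,\Z/p\Z)$, let $(\chi,a)\in\Br(V)$ be the cup product of $a$ with the Bockstein of $\chi$ in $H^2(V,\Z)$. All cohomology groups are \'etale. As $V$ is regular, $\Br(V)$ injects into $\Br(K(V))$. If $\chi\neq0$, then $(\chi,a)$ vanishes if and only if $a$ is a norm from the cyclic extension of $K(V)$ given by $\chi$, see \cite[Section 4.7]{GS}.

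\begin{defn}
Let $N(V)$ be the subgroup of the finite group $H^1(V,\Z/p\Z)$ consisting of all $\chi$ with $(\chi,a)=0$. Set $\delta(V):=\dim_{\F_p}N(V)$.
\end{defn}

\begin{lem}\label{measure}
There is a ring morphism $\varphi:\Z[\SB_k]\to\Z[\varepsilon]/(\varepsilon^2)$ sending the class of $V$ to $\sum_i(1+\delta(V_i)\varepsilon)$, where the $V_i$ are the components of $V_K$.
\end{lem}

\begin{proof}
Let $V$ and $W$ be connected smooth projective $K$-varieties. By purity of the branch locus, the subgroup $H^1(V,\Z/p\Z)\subset H^1(K(V),\Z/p\Z)$ depends only on $K(V)$, see \cite[Expos\'e X, \S 3]{SGA1}. So $\delta$ is a birational invariant.

By \cite[Expos\'e X, Corollaire 1.7]{SGA1}, applied after the purely inseparable base change to $\bar{k}$, we have
\[
H^1(V\times W,\Z/p\Z)=H^1(V,\Z/p\Z)\oplus H^1(W,\Z/p\Z).
\]
Clearly $N(V)\oplus N(W)\subset N(V\times W)$. As $K$ is separably closed, there are points $v\in V(K)$ and $w\in W(K)$. Restricting to $V\times w$ and to $v\times W$ gives the other inclusion. Hence $\delta(V\times W)=\delta(V)+\delta(W)$. As $\delta(\PP^n_K)=0$, the map $\varphi$ is well defined and multiplicative.
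\end{proof}

\subsubsection*{A wild quotient}

Let $G=\Z/p\Z$ with generator $g$. By the construction of Godeaux and Serre, there is a smooth complete intersection $Y\subset\PP^n_k$ of dimension $3$ which is stable under a linear action of $G$, and on which $G$ acts freely. See \cite[Proposition 15]{Ser}; the proof there uses a general linear section, so it works over the infinite field $k$. By the Lefschetz theorem, $\Pic(Y_K)$ is generated by $\mathcal{O}(1)$, see \cite[Expos\'e XII, Corollaire 3.7]{SGA2}.

Let $M\in \mathrm{GL}_p(k)$ be the companion matrix of $x^p-a$. As $M^p=a$ is a scalar, we can let $g$ act on $\PP^{p-1}_k$ by $M$. Set
\[
B:=Y/G\quad\text{and}\quad X:=(Y\times\PP^{p-1}_k)/G.
\]
Both actions are free, so $B$ and $X$ are smooth, projective and geometrically connected.

\begin{prop}\label{example}
We have
\[
e_a\cdot\big([X]-[B\times\PP^{p-1}_k]\big)=0\in K_0(\Var_k)\quad\text{and}\quad\delta(X_K)>\delta(B_K).
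\]
\end{prop}

\begin{proof}
Set $k':=k(a^{1/p})$. The matrix $a^{-1/p}M$ has order $p$, so over $k'$ the action on $\PP^{p-1}$ comes from a linear representation. By \'etale descent, $X_{k'}$ is the projectivization of a vector bundle of rank $p$ on $B_{k'}$. Hence $[X]-[B\times\PP^{p-1}_k]$ vanishes over $k'$. As $e_a=\tr_{k'/k}(1)$, the first claim follows from (\ref{projection}).

For the second claim we work over $K$. The smooth projective map $\pi:X\to B$ has geometrically connected fibers, so $\pi^*$ is injective on $H^1(B_K,\Z/p\Z)$. It maps $N(B_K)$ into $N(X_K)$. Let $\chi$ be the class of the cover $Y\to B$. It suffices to show that $\pi^*\chi\in N(X_K)$ and $\chi\notin N(B_K)$.

The class $\pi^*\chi$ is that of the cover $Y\times\PP^{p-1}\to X$. Take a nonzero linear form $\ell$ on $K^{\oplus p}$. The rational function $\ell(Mv)/\ell(v)$ on $\PP^{p-1}_K$ has norm $\ell(M^pv)/\ell(v)=a$. So $\pi^*\chi\in N(X_K)$.

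Suppose that $\chi\in N(B_K)$, i.e., that $a$ is the norm of some $f\in K(Y)^*$. Then $\sum_ig^i\dv(f)=0$. Thus $\dv(f)$ contains no invariant prime divisor, and its coefficients on each free orbit of prime divisors add up to zero. It follows that $\dv(f)=gD-D$ for some divisor $D$. The $p$-group $G$ fixes a nonzero vector in $H^0(Y_K,\mathcal{O}(1))$, so there is an invariant divisor $H$ generating $\Pic(Y_K)$. Write $D=mH+\dv(h)$. Then $f$ and $g(h)/h$ have the same divisor, so $f=c\cdot g(h)/h$ with $c\in K^*$. Taking norms gives $a=c^p$. This contradicts $a\notin K^p$.
\end{proof}

\begin{thm}\label{bittner}
Let $k$ be an imperfect field.
\begin{enumerate}
\item The map $\beta:\Kbl(\Var_k)\to K_0(\Var_k)$ is not an isomorphism. More precisely, if $e_a$ lies in its image, then it is not injective.
\item There is no isomorphism $K_0(\Var_k)/(\LL)\to\Z[\SB_k]$ which sends the class of every connected smooth projective variety to its stable birational class.
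\item The composition of $\beta$ with the projection to $\Kmod(\Var_k)$ is not injective.
\end{enumerate}
\end{thm}

\begin{proof}
Set $\xi:=[X]-[B\times\PP^{p-1}_k]\in\Kbl(\Var_k)$. By Proposition \ref{example},
\[
e_a\,\beta(\xi)=0\quad\text{and}\quad\varphi\sigma(\xi)=d\varepsilon\ \text{ with }d>0.
\]
As $e_a=1$ in $\Kmod(\Var_k)$, this proves (3).

In every characteristic there is a ring morphism from $K_0(\Var_{\bar{k}})$ to $\Z[T]$ sending a smooth projective variety to its Poincar\'e polynomial, see \cite[Appendix]{Nic}. Base change to $\bar{k}$, followed by the constant term of this polynomial, defines a ring morphism $b_0:K_0(\Var_k)\to\Z$. On smooth projective varieties it counts the geometric components. Hence $b_0(\LL)=0$ and $b_0(e_a)=1$, and $\varphi\sigma(u)\equiv b_0\beta(u)$ modulo $\varepsilon$ for all $u\in\Kbl(\Var_k)$.

Now let $u$ be any element with $\beta(u)\equiv e_a$ modulo $\LL$. Then $\varphi\sigma(u)\equiv1$ modulo $\varepsilon$, and therefore
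\begin{equation}\label{nonzero}
\varphi\sigma(u\xi)=d\varepsilon\neq0.
\end{equation}
If $\beta(u)=e_a$, then $\beta(u\xi)=0$, while $u\xi\neq 0$ by (\ref{nonzero}). This proves (1).

Suppose finally that $\lambda$ is an isomorphism as in (2), so that $\lambda\beta=\sigma$. As $\sigma$ is surjective and $\lambda$ is injective, there is a $u$ with $\beta(u)\equiv e_a$ modulo $\LL$. Then $\beta(u\xi)\equiv0$ modulo $\LL$, and hence $\sigma(u\xi)=0$. This contradicts (\ref{nonzero}).
\end{proof}

\begin{rem}
In case (A) the varieties $X$ and $B\times\PP^{p-1}_k$ have the same class in $K_0(\Var_k)$, although they are not stably birational. Theorem \ref{bittner} says nothing about perfect fields. It also leaves open whether the two theorems hold over imperfect fields if one uses regular instead of smooth varieties.
\end{rem}

\end{document}
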